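\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\Ve}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

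\title[Non-unitarizable categories and the Witt group]
{Non-unitarizable modular categories and the Witt group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M20; Secondary 17B37, 20G42}

\begin{abstract}
We show that the Witt group of non-degenerate braided fusion categories is not generated by the Weyl alcove categories $\CC(\g,q,\ell)$, even together with all Galois conjugates of all pseudo-unitary categories. The new classes come from a modular category of rank $44$, built from tilting modules of Lie type $E_8$ at $\ell=29$, where the alcove is empty. A main step is to prove that for $\ell>512$ the non-unitarizable modular categories of Lie types $B$, $C$, $F_4$ and $G_2$ contain no non-trivial connected \'etale algebra, whatever the rank of $\g$.
\end{abstract}
\maketitle

\section{Introduction}

Two modular categories are Witt equivalent if they become equivalent after multiplication by Drinfeld centers. Extensions and orbifolds preserve the Witt class, and a coset construction divides one class by another. The Witt group $\WW$ of Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO} therefore gives a precise and generous meaning to the proposal of Moore and Seiberg \cite{MS} that all modular categories come from Chern--Simons theory: one asks whether quantum group categories generate $\WW$. For the subgroup of pseudo-unitary classes this is \cite[Question 6.4]{DMNO}. The centers of exotic fusion categories, including the recent infinite families of \cite{GSY,HL,Huang}, do not bear on the question, since a center has trivial class.

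The quantum group categories in question are the premodular categories $\CC(\g,q,\ell)$, where $\g$ is a simple Lie algebra and $q^2$ has order $\ell$. Their simple objects are labeled by the weights in an open alcove, which is assumed to contain at least one. Let $m\in\{1,2,3\}$ be the lacing number of $\g$. If $m\mid\ell$, then $\CC(\g,q,\ell)$ has a pseudo-unitary Galois conjugate by Wenzl's theorem \cite{Wenzl}. If $m\nmid\ell$, Rowell \cite{Rowell1,Rowell2} showed that, apart from low-rank coincidences, it has none. A candidate set of generators for all of $\WW$ should thus include every choice of $q$ and both kinds of $\ell$.

We prove that this set does not generate $\WW$. The quotient of $\WW$ by the classes coming from all the $\CC(\g,q,\ell)$ \emph{and} from all Galois conjugates of all pseudo-unitary categories, known or not, contains a free abelian group of rank $14$ (Theorem \ref{wittthm}). The new classes are represented by the semisimplified categories of tilting modules of type $E_8$ at $\ell=29$, one less than the Coxeter number. They are not unitarizable, so the pseudo-unitary question of \cite{DMNO} remains open.

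The usual obstacle to such a result is that \'etale algebras in $\CC(\g,q,\ell)$ are not classified, so that an apparently new category might be a factor of some unknown condensation. The level bounds of Schopieray \cite{Sch} and Gannon \cite{Gannon}, which develop an idea of Ocneanu, concern the case $m\mid\ell$ and depend on $\g$. Non-unitarizability removes this obstacle in two ways. First, our category has no pseudo-unitary conjugate, so the case $m\mid\ell$ need not be examined. Second, when $m\nmid\ell$, Rowell's formula for the Frobenius--Perron dimension forces a specific small object into a local module. From this we obtain a bound on $\ell$ that does not depend on $\g$ (Theorems \ref{gfthm} and \ref{bcthm}). As a by-product, for large $\ell$ the categories of \cite{Rowell2} are not even Witt equivalent to a product of Galois conjugates of pseudo-unitary categories.

The use of Galois conjugation to place a small object in a local module follows \cite{Gannon}, where it is applied to the unit object. Our treatment of $E_8$ is guided by the relation between tilting modules and the cell of elements with a unique reduced expression \cite{Lusztig,Ostrik,Ras}. The closest earlier construction is that of Arakawa and van Ekeren \cite{AvE}, whose rational subregular $W$-algebras have modules labeled by the same $44$ weights. We do not use their results.

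Section \ref{background} collects what we need on Witt equivalence and quantum groups. Section \ref{results} begins with general lemmas, then treats Lie types $G_2$, $F_4$, $B$, $C$ and $E_8$, and ends with the theorem on $\WW$. Two short computations are given in the Appendix.

\section{Background}\label{background}

All categories are over $\C$. A \emph{premodular} category is a ribbon fusion category; we write $\theta$ for its twist and $S_{X,Y}$ for the trace of the double braiding on $X\ot Y$. For simple $X$ the map
$$\chi_X(Y)=S_{X,Y}/\dim(X)$$
is a ring homomorphism $Gr(\CC)\to\C$, so that $|\chi_X(Y)|\leq\FPdim(Y)$. The category is \emph{modular} exactly when the $\chi_X$ are distinct, and then every homomorphism is of this form. A fusion category is \emph{pseudo-unitary} if $\dim(\CC)=\FPdim(\CC)$. For a premodular category this means that $|\dim(X)|=\FPdim(X)$ for all simple $X$. A fusion category $\CC\neq\Ve$ is \emph{simple} if its only fusion subcategories are $\Ve$ and $\CC$.

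\subsection{Witt equivalence}

An algebra $A$ in a braided fusion category $\CC$ is \textbf{\'etale} if it is commutative and separable. We always assume that $A$ is connected, that is, $\dim\Hom(\1,A)=1$. The $A$-modules form a fusion category $\CC_A$, and the local ones form a braided fusion category $\CC_A^0$. The free module $A\ot X$ is local if and only if $X$ centralizes $A$ \cite{DMNO}. We call $\CC$ \textbf{completely anisotropic} if $\1$ is its only \'etale algebra.

The following facts are from \cite[Sections 1 and 4]{KO}.

\begin{prop}\label{koprop}
Let $A$ be an \'etale algebra in a premodular category $\CC$, with $\theta_A=1$. Then $A$ is a Frobenius algebra, $\dim(A)\neq0$, and:
\begin{enumerate}
\item[(a)] a module $M$ has dimension $\dim(M)/\dim(A)$ in $\CC_A$;
\item[(b)] the twist acts by a scalar on each simple local module;
\item[(c)] the projection of $A\ot X$ onto its maximal local submodule has trace $S_{X,A}/\dim(A)$ in $\CC_A$;
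\item[(d)] if $\CC$ is modular, the matrix $Z_{X,Y}=\sum_M[M:X][M:Y]$, summed over the simple local modules, commutes with $S$.
\end{enumerate}
\end{prop}

By (a) and Frobenius reciprocity, $\dim(A)=\dim(\CC)/\dim(\CC_A)$. Global dimensions are totally positive \cite[Theorem 2.3]{ENO}, hence so is $\dim(A)$.

The \textbf{Witt group} $\WW$ consists of the non-degenerate braided fusion categories modulo Drinfeld centers. The product is $\boxtimes$, and the inverse of $[\CC]$ is the class of the reversed category $\CC^\rev$. We need the structure theory of \cite[Theorem 4.13 and Section 5]{DNO}. There, $\CC\mapsto\CC\boxtimes\sVec$ maps $\WW$ to the Witt group of slightly degenerate categories. The image of $[\CC]$ is represented by $(\CC\boxtimes\sVec)_A^0$ with $A$ maximal. This category is a product over $\sVec$ of a pointed category and completely anisotropic $s$-simple subcategories. Modulo pointed classes, the only relations among such $s$-simple categories are $[\mathcal S][\mathcal S^\rev]=1$. Taking the coefficient of $\DD\boxtimes\sVec$ gives:

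\begin{prop}\label{dnoprop}
Let $\DD$ be a simple, completely anisotropic, non-pointed modular category. There is a homomorphism $v_\DD$ from $\WW$ to $\Z$ (to $\Z/2\Z$ if $\DD\cong\DD^\rev$) such that:
\begin{enumerate}
\item[(a)] $v_\DD[\DD]=1$, and $v_\DD[\DD']=0$ for every other such category $\DD'$ not equivalent to $\DD$ or $\DD^\rev$;
\item[(b)] if $v_\DD[\CC]\neq0$, then $\DD$ or $\DD^\rev$ is a fusion subcategory of $(\CC\boxtimes\sVec)_A^0$ for some \'etale algebra $A$.
\end{enumerate}
\end{prop}

\subsection{Quantum groups at roots of unity}\label{qgsec}

We follow the conventions of \cite{Rowell2}; see also \cite{AP,BK,Survey}. Short roots have $\lan\al,\al\ra=2$. The half-sums of the positive roots, of the positive short roots and of the positive coroots are $\rho$, $\rho_s$ and $\check\rho$. Put $\zeta=q^2$, a primitive $\ell$th root of unity, and $[n]=(q^n-q^{-n})/(q-q^{-1})$.

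For every $\ell$ the tilting modules over Lusztig's quantum group form a ribbon category \cite{Par}. If an indecomposable tilting module has dimension zero, so do all summands of its products with other tilting modules. The quotient by negligible morphisms is semisimple, and its simple objects are the indecomposable tilting modules of non-zero dimension \cite{EO}. When the alcove contains a weight, this quotient is $\CC(\g,q,\ell)$. If a simple object $X_\la$ of the quotient is a Weyl module, then
\begin{equation}\label{formulas}
\begin{gathered}
\theta_\la=q^{\lan\la,\la+2\rho\ra},\qquad
\dim(X_\la)=\prod_{\al>0}\frac{[\lan\la+\rho,\al\ra]}{[\lan\rho,\al\ra]},\\
\chi_{X_\la}(Y)=\sum_\mu\dim_\C(Y_\mu)\,q^{2\lan\mu,\la+\rho\ra}.
\end{gathered}
\end{equation}
Here the $Y_\mu$ are the weight spaces of $Y$, and the product is simplified before $q$ is specialized. Fusion multiplicities are at most the classical ones, with equality when all classical summands lie in the alcove.

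If $m\mid\ell$, the conjugate with $\zeta=e^{2\pi i/\ell}$ is pseudo-unitary. Suppose that $m\nmid\ell$. Then by \cite[Section 3.1]{Rowell2},
\begin{equation}\label{fp}
\FPdim(X_\la)=\sum_\mu\dim_\C(X_\la)_\mu\,e^{2\pi i\lan\mu,\check\rho\ra/\ell}
=\prod_{\al>0}\frac{\sin(\lan\la+\rho,\check\al\ra\pi/\ell)}{\sin(\lan\rho,\check\al\ra\pi/\ell)}.
\end{equation}
Let $\CC_0=\CC_0(\g,q,\ell)$ be the subcategory with weights in the root lattice. It is modular, and $\CC(\g,q,\ell)=\CC_0\boxtimes\mathcal P$, where $\mathcal P$ is trivial in types $G_2$ and $F_4$ and pointed of rank $2$ in types $B$ and $C$. In types $G_2$, $F_4$ and $B$, the category $\CC_0$ is generated by the object $V$ labeled by the highest short root, whenever this weight is in the alcove.

Finally, for $\ell$ odd, rank-level duality gives a braided equivalence
\begin{equation}\label{duality}
\CC_0(\mathfrak{sp}_{2k},q,\ell)\cong\CC_0(\mathfrak{so}_{\ell-2k},q',\ell),
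\end{equation}
where $q'^2$ is whichever of $\pm q^{-1}$ has order $\ell$. Indeed, each side is the even part of a semisimplified Kauffman tangle category (see \cite{TbWz} and \cite[Section 6]{Rowell1}). The two vector representations have the same braiding eigenvalues $q,-q^{-1},-q^{-2k-1}$, up to a common sign that does not affect even tensor powers.

\section{Main results}\label{results}

\subsection{General results}

An \'etale algebra in a non-unitarizable category need not have trivial twist (compare \cite{LZ}). The first lemma reduces to the case where it does.

\begin{lemma}\label{twistlemma}
Let $A$ be an \'etale algebra in a premodular category $\CC$.
\begin{enumerate}
\item[(a)] If $A=A_+\oplus A_-$ is a $\Z_2$-grading with $A_-\neq0$, then $A_+$ is \'etale and $\FPdim(A_+)=\FPdim(A_-)$.
\item[(b)] We have $\theta_A^2=1$. If $A\neq\1$ and $\CC$ has no non-trivial invertible object, then $\CC$ contains an \'etale algebra other than $\1$ with trivial twist.
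\item[(c)] If $\dim=\FPdim$ on $\CC$, then $\theta_A=1$ and $\CC_A^0$ is pseudo-unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ideal $A_-A_-\oplus A_-$ is non-zero and $A$ is simple, so $A_-A_-=A_+$. Thus $A_-$ is an invertible $A_+$-bimodule. Every $A_+$-module is a summand of the restriction of an $A$-module and hence projective, so $A_+$ is separable. Invertibility gives the equality of dimensions.

(b) By commutativity $\theta_A$ is an algebra automorphism. It preserves the non-degenerate pairing on $A$, and dual objects have equal twists, so $\theta_A^2=1$. Grade $A$ by the eigenvalues of $\theta_A$. If $A_+=\1\neq A$, then $A_-$ is invertible by (a).

(c) Multiplication composed with the coevaluation of the pairing is non-zero by separability, and equals the trace of $\theta_A$ by commutativity. If $A_-\neq0$, this trace vanishes by (a). So $\theta_A=1$, and Proposition \ref{koprop}(a) gives positive dimensions on $\CC_A^0$.
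\end{proof}

A pseudo-unitary category has a spherical structure with $\dim=\FPdim$ \cite{ENO}. Hence the property of having a pseudo-unitary Galois conjugate passes from a braided fusion category $\CC$ to its fusion subcategories, to $\CC\boxtimes\sVec$ and to $\CC_A^0$.

\begin{lemma}\label{locallemma}
Let $A$ be an \'etale algebra with $\theta_A=1$ in a premodular category $\CC$, and let $X$ be simple.
\begin{enumerate}
\item[(a)] If $\chi_X(A)\neq0$, then $X$ is a subobject of a simple local module.
\item[(b)] If, in addition, $\1$ is the only simple object common to $A$ and $X\ot X^*$, then $X$ centralizes $A$.
\item[(c)] If $\CC$ is modular and $X\subset A$, then $\FPdim(X)$ is totally positive.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{koprop}(c), $A\ot X$ has a simple local summand, which gives (a). In the situation of (b) we have $\End_A(A\ot X)\cong\Hom(X\ot X^*,A)=\C$, so $A\ot X$ is itself local.

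Part (c) is the parity rule of \cite{CG}. A Galois automorphism $\sigma$ acts on the normalized $S$-matrix by a signed permutation, $\sigma(s_{X,Y})=\epsilon(X)s_{\hat\sigma X,Y}$. This signed permutation commutes with the integer matrix $Z$. Since $Z$ has non-negative entries and $Z_{X,\1}>0$, we get $\epsilon(X)=\epsilon(\1)$. As $\FPdim=\chi_Y$ for some $Y$, it follows that $\sigma(\FPdim X)=\FPdim(\hat\sigma X)/\FPdim(\hat\sigma\1)>0$.
\end{proof}

\begin{lemma}\label{olemma}
Suppose that $m\nmid\ell$ and that $(m-1)\rho_s$ lies in the alcove, and put $O=X_{(m-1)\rho_s}$. Then $\chi_O(Y)\neq0$ for every non-zero object $Y$ of $\CC_0(\g,q,\ell)$.
\end{lemma}

\begin{proof}
We have $(m-1)\rho_s+\rho=m\check\rho$, and $\zeta^m$ is a primitive $\ell$th root of unity. So $\chi_O(Y)$ is a Galois conjugate of $\FPdim(Y)$, by (\ref{formulas}) and (\ref{fp}).
\end{proof}

We record two standard observations. First, suppose that a modular category is generated by a simple object $V$, and that $Y\subset V\ot Y$ for some simple $Y$. Then it has no non-trivial grading, and so no non-trivial invertible object \cite{GN}. Second, suppose that it is also completely anisotropic. The M\"uger center of a fusion subcategory $\DD$ then contains no non-trivial Tannakian subcategory and is not $\sVec$, so it is trivial. The category therefore factors as $\DD\boxtimes\DD'$ \cite{Mueger}. If it is not simple, we obtain
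\begin{equation}\label{factor}
V=V_1\boxtimes V_2\quad\text{with}\quad\dim\End(V_i\ot V_i)\geq2\quad(i=1,2).
\end{equation}

\subsection{Lie types $G_2$ and $F_4$}

\begin{theorem}\label{gfthm}
Let $\g$ be of type $G_2$ or $F_4$ with $m\nmid\ell$, and suppose that $\ell>92$ or $29\mid\ell$. Then $\CC(\g,q,\ell)$ is completely anisotropic and simple.
\end{theorem}

\begin{proof}
Since $V\subset V\ot V$, there are no non-trivial invertible objects. By Lemma \ref{twistlemma}(b) it suffices to consider an \'etale algebra $A$ with $\theta_A=1$. The object $O$ generates the category, because $V\subset O\ot O$. By Lemmas \ref{locallemma}(b) and \ref{olemma} and modularity, either $A=\1$ or some $X_\la\neq\1$ occurs in both $A$ and $O\ot O$. In the second case $\ell$ divides the positive integer $c(\la)=\lan\la,\la+2\rho\ra/2$, and $c(\la)\leq c(2(m-1)\rho_s)$.

In type $G_2$ this bound is $36$, and $c(a\La_1+b\La_2)=a^2+3ab+3b^2+5a+9b$. The possible values are $6$, $12$, $14$, $21$, $24$, $30$, $32$ and $36$, and $\ell$ divides none of them.

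In type $F_4$ the bound is $92$, so $29\mid\ell$. By the Appendix the only possibility is $\la+\rho=(10,4,3,1)$ in the usual coordinates, with $c(\la)=87$. Hence $\ell$ is $29$ or $87$. In (\ref{fp}) all the numbers $\lan\rho,\check\al\ra$ are at most $11$. The numbers $\lan\la+\rho,\check\al\ra$ exceeding $11$ are $12,13,14,16,18,20$, each occurring once. Apply the Galois automorphism that replaces $\pi/29$ by $2\pi/29$, or $\pi/87$ by $7\pi/87$. Exactly three, respectively five, of the sines become negative. This contradicts Lemma \ref{locallemma}(c), so $A=\1$.

It remains to exclude (\ref{factor}). In type $F_4$ we have $\dim\End(V\ot V)=5$, a prime. In type $G_2$ this dimension is $4$, and $V\subset V\ot V$ would force $V_i\ot V_i=\1\oplus V_i$. Then $\FPdim(V)<3$, whereas $\FPdim(V)=\sin(7\pi/\ell)/\sin(\pi/\ell)>5$.
\end{proof}

\subsection{Lie types $B$ and $C$}

Here $O\ot O$ can contain objects with trivial twist for arbitrarily large $\ell$, and a further argument is needed. It resembles the lower bound for the number of nodes in a quadrature formula.

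\begin{theorem}\label{bcthm}
Let $\g$ be of type $B$ or $C$, of any rank, and let $\ell$ be odd with $\CC_0(\g,q,\ell)\neq\Ve$. Suppose that $\ell>512$ or that $\ell$ has a prime factor greater than $13$. Then $\CC_0(\g,q,\ell)$ is completely anisotropic and simple.
\end{theorem}

\begin{proof}
By (\ref{duality}) we may take $\g=\mathfrak{so}_N$, with $N=2n+1$, $n\geq1$ and $\ell\geq N+2$. We work in the whole category $\CC(\g,q,\ell)$. The short roots are $\pm e_i$, with $\lan e_i,e_i\ra=2$. For $0\leq i\leq n$ let $\La^i$ have highest weight $e_1+\cdots+e_i$, and let $\Sigma_i$ have highest weight $\rho_s+e_1+\cdots+e_i$. Put $\La^{N-i}=\La^i$. Thus $V=\La^1$, and $\Sigma=\Sigma_0$ is the spin object. It is the object $O$ of Lemma \ref{olemma}, whose proof also applies for $n=1$ if we take $m=2$. All these weights lie in the alcove, so
$$\Sigma\ot\Sigma=\bigoplus_{i=0}^n\La^i=\bigoplus_{a=0}^n\La^{2a},\qquad
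\La^k\ot\Sigma=\bigoplus_{j=0}^k\Sigma_j\quad(k\leq n).$$
From (\ref{formulas}) we find
\begin{equation}\label{bctwists}
\theta_{\La^i}=\zeta^{i(N-i)},\qquad\theta_{\Sigma_j}/\theta_\Sigma=\zeta^{j(N+1-j)}.
\end{equation}

Since $\La^n\subset V\ot\La^n$, the category $\CC_0$ has no non-trivial invertible object. Since $\dim\End(V\ot V)\leq3$, (\ref{factor}) is impossible. It therefore suffices to exclude an \'etale algebra $A\neq\1$ in $\CC_0$ with $\theta_A=1$.

By Lemmas \ref{locallemma}(a) and \ref{olemma}, $\Sigma$ is a subobject of a simple local $A$-module $M$. It cannot centralize $A$, because $\Sigma\ot\Sigma$ generates the modular category $\CC_0$. By Lemma \ref{locallemma}(b), $A$ contains $\La^k$ for some $1\leq k\leq n$. Take $k$ minimal. By (\ref{bctwists}), $\ell\mid k(N-k)$.

\emph{Step 1: the algebra $R=\End(\La^k\ot\Sigma)\cong\C^{k+1}$.}
For simple $Y$ let $R_Y$ be the span of the maps $(\phi\ot1)(1\ot\psi)$, with $\psi:\Sigma\to Y\ot\Sigma$ and $\phi:\La^k\ot Y\to\La^k$. Then $R=\bigoplus_YR_Y$, and $R_YR_{Y'}$ lies in the sum of the $R_{Y''}$ with $Y''\subset Y\ot Y'$. Only the spaces $R_a:=R_{\La^{2a}}$ can be non-zero. The classical tensor product rules give $\dim R_a\leq1$, $R_a=0$ for $a>k$, and
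\begin{equation}\label{tridiag}
R_1R_a\subset R_{a-1}+R_a+R_{a+1}.
\end{equation}

Let $t\in R$ be given by encircling both strands with a loop labeled $V$. A line drawn between the two strands meets the loop twice, so $t\in R_0+R_1$. On $\Sigma_j$ it acts by
$$t_j=\chi_{\Sigma_j}(V)=1+\sum_{i=1}^{n+1}(\zeta^{2i}+\zeta^{-2i})-(\zeta^{2(n+1-j)}+\zeta^{-2(n+1-j)}).$$
These numbers are distinct, since $n+1\leq(\ell-1)/2$. So $R=\C[t]$. Comparing dimensions, for $a\leq k$ the space $R_0+\cdots+R_a$ consists exactly of the polynomials in $t$ of degree at most $a$.

\emph{Step 2: an element of $R$.}
Choose an inclusion and a retraction for each of $\La^k\subset A$ and $\Sigma\subset M$. Using the action and the coaction of the Frobenius algebra $A$, define $f\in R$ as the composite
$$\La^k\ot\Sigma\to A\ot M\to M\to A\ot M\to\La^k\ot\Sigma.$$
It factors through $M$, on which the twist is the scalar $\theta_\Sigma$. So $f$ vanishes on $\Sigma_j$ unless $j$ belongs to
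$$J=\{0\leq j\leq k:\ \ell\mid j(N+1-j)\}.$$
On the other hand, by the Frobenius relation the map $A\ot M\to M\to A\ot M$ equals the coaction $A\ot M\to A\ot A\ot M$ followed by multiplication in $A$. Thus $f=(\phi\ot1)(1\ot\psi)$ with $\psi:\Sigma\to A\ot\Sigma$ and $\phi:\La^k\ot A\to\La^k$. The component $f_a$ of $f$ in $R_a$ therefore vanishes unless $\La^{2a}\subset A$. The summand $\1\subset A$ contributes the identity, if the counit is normalized to be $1$ on the unit. By minimality of $k$,
$$f=1+\sum_{a\geq k/2}f_a.$$

\emph{Step 3: the set $J$ is large.}
Put $r=|J|$; note that $0\in J$. We claim that $k\leq4r$. Suppose not, and let $g=\prod_{j\in J}(t-t_j)$. Then $gf=0$, and $g$ is a non-zero element of $R_0+\cdots+R_r$. By (\ref{tridiag}), $g(f-1)$ has components only in the $R_b$ with $b\geq k/2-r>r$. This contradicts $g+g(f-1)=0$.

\emph{Step 4: $\ell$ is small.}
If $r=1$, then $f$ vanishes on $k$ of the $k+1$ summands, so it has degree $k$ in $t$. Hence $f_k\neq0$ and $\La^{2k}\subset A$, so $\ell\mid2k(N-2k)$. Together with $\ell\mid k(N-k)$ this gives $\ell\mid2k^2$, where $k\leq4$.

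If $r=2$, say $J=\{0,j\}$, then $1\leq j\leq k\leq8$. Eliminating $N$ gives $\ell\mid jk(k+1-j)$.

If $r\geq3$, then $4r\leq16\lfloor(r-1)/2\rfloor$. So $J$ contains three elements $j<j+a<j+a+b$ with $a+b\leq16$. For $p(x)=x(N+1-x)$ we have
$$(a+b)p(j+a)-b\,p(j)-a\,p(j+a+b)=ab(a+b).$$
Hence $\ell$ divides the even number $ab(a+b)\leq1024$.

In every case $\ell\leq512$ and all prime factors of $\ell$ are at most $13$, contrary to hypothesis.
\end{proof}

\subsection{Lie type $E_8$}

Now let $\g=\mathfrak e_8$ and let $q$ be a primitive $29$th root of unity. Denote by $\EE_q$ the quotient of the category of tilting modules by negligible morphisms. The highest root $\beta$ has $\lan\rho,\beta\ra=29$, so the usual description of this quotient does not apply.

We shift all weights by $\rho$. For a strictly dominant weight $x$, let $\Delta(x)$ and $T(x)$ be the Weyl module and the indecomposable tilting module of highest weight $x-\rho$. The affine Weyl group $W_\ell$ is generated by the reflections in the \emph{hyperplanes} $\lan x,\al\ra\in29\Z$. Its Coxeter generators $s_0,\ldots,s_8$ are the reflections in the walls of the fundamental alcove $C$. Call a weight \textbf{subregular} if it lies on exactly one hyperplane, and let $\Omega$ be the set of $W_\ell$-orbits of subregular weights.

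\begin{lemma}\label{facelemma}
Every weight lies on a hyperplane. Every open face of $C$ of codimension $1$ or $2$ contains a weight. Moreover $|\Omega|=44$.
\end{lemma}

\begin{proof}
The weights in $\overline C$ correspond to solutions of $\sum a_in_i=29$ in non-negative integers. Here $a_0=1$ and the other marks $a_i$ are $2,2,3,3,4,4,5,6$, so that $\sum a_i=30$. The weights on exactly the walls indexed by a set $I$ correspond to the ways of writing $\sum_{i\in I}a_i-1$ as a non-negative integral combination of the remaining marks. There is none for $I=\emptyset$. There is at least one if $I\neq\emptyset$ and $0\notin I$, or if $I=\{0\}$. The same holds for $I=\{0,i\}$, because $2,3,4$ each occur twice, $5=2+3$ and $6=3+3$. For $I=\{i\}$ and $a_i=1,\ldots,6$ the numbers of solutions are $1,1,3,5,10,15$. So $|\Omega|=1+2(1+3+5)+10+15=44$.
\end{proof}

The denominator in the dimension formula (\ref{formulas}) has exactly one vanishing factor. Consequently
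\begin{equation}\label{nonzero}
\dim\Delta(x)\neq0\quad\text{if and only if $x$ is subregular.}
\end{equation}

For strictly dominant $x$ put $d(x)=\sum_{\al>0}\lfloor\lan x,\al\ra/29\rfloor$. This is the greatest length of an element $w$ with $x\in w\overline C$. By the strong linkage principle, valid for all $\ell$ \cite{And}, each Weyl factor $\Delta(y)$ of $T(x)$ other than the single copy of $\Delta(x)$ has $y\in W_\ell x$ and $d(y)<d(x)$ (see \cite[II.6.6]{Jantzen}).

\begin{lemma}\label{translemma}
Let $x$ and $y$ be strictly dominant weights in the closure of one alcove, with $x$ subregular. Suppose that either
\begin{enumerate}
\item[(i)] $d(x)=d(y)+1$, or
\item[(ii)] $d(x)=d(y)$ and $y$ lies on the hyperplane through $x$.
\end{enumerate}
If $\dim T(y)=0$, then $\dim T(x)=0$.
\end{lemma}

\begin{proof}
This is the usual computation with translation functors \cite[II.7]{Jantzen}. Let $E$ be the indecomposable tilting module with extremal weight $x-y$. Let $T$ be the part of $T(y)\ot E$ in the linkage class of $x$. It suffices to show that $T(x)$ is a summand of $T$.

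If $y'\in W_\ell y$ and $z\in W_\ell x$, then $|z-y'|\geq|x-y|$, with equality exactly when the pair $(y',z)$ is $W_\ell$-conjugate to $(y,x)$. Indeed, reflecting $z$ in a hyperplane strictly separating it from $y'$ decreases the distance. The non-extremal weights of $E$ are shorter than $x-y$. So a Weyl factor $\Delta(y')$ of $T(y)$ contributes to the character of $T$ one Weyl character for each such $z$. These $z$ lie in the closed dominant chamber, so there is no cancellation. In particular $\Delta(x)$ is a factor of $T$.

For such a pair with $z$ strictly dominant, the two alcoves adjacent to $z$ have lengths $d(z)$ and $d(z)-1$. The closure of at least one of them contains $y'$, and in case (ii) both closures do. Since $d(y')\leq d(y)$, we get $d(z)\leq d(x)$ in either case. Now $\Delta(x)$ is a factor of some summand $T(z)$ of $T$, and $d(z)\leq d(x)$ forces $z=x$.
\end{proof}

\begin{theorem}\label{e8thm}
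Let $q$ be a primitive $29$th root of unity. Then
\begin{enumerate}
\item[(a)] $\EE_q$ is a modular category of rank $44$,
\item[(b)] no Galois conjugate of $\EE_q$ is pseudo-unitary,
\item[(c)] $\EE_q$ is completely anisotropic and simple, and
\item[(d)] as braided categories, $\EE_{q'}\cong\EE_q$ only if $q'=q$, and $\EE_{q'}\cong\EE_q^\rev$ only if $q'=q^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By (\ref{nonzero}) and linkage, $\dim T(x)=0$ unless $x$ is subregular. In each orbit in $\Omega$, a strictly dominant $x$ with $d(x)$ minimal has $T(x)=\Delta(x)$, of non-zero dimension. We show that there is no other such module in the orbit.

Suppose that $\dim T(x)\neq0$. Let $wC$ and $wsC$ be the alcoves adjacent to $x$, where $s$ is a Coxeter generator and $ws<w$. Both are dominant. Recall that the elements labeling dominant alcoves are closed under taking initial subwords of reduced words, and that their non-empty reduced words begin with $s_0$. We claim, by induction on $d(x)$, that $w$ has a unique reduced word.

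Suppose that $wt<w$ for a second generator $t$. By Lemma \ref{facelemma} there is a weight $y$ in the open face of $wC$ of type $\{s,t\}$. As $w$ is the longest element of $w\lan s,t\ra$, all the alcoves around $y$ are dominant. So $y$ is strictly dominant and $d(y)=d(x)$. But $y$ is not subregular, so $\dim T(y)=0$, contradicting Lemma \ref{translemma}(ii). Thus every reduced word for $w$ ends in $s$.

If $ws\neq1$, choose $t$ with $wst<ws$, and a weight $y$ in the open face between $wsC$ and $wstC$. Then $y$ is strictly dominant and subregular, and $d(y)=d(x)-1$. By Lemma \ref{translemma}(i), $\dim T(y)\neq0$. By induction $ws$ has a unique reduced word, which proves the claim.

A unique reduced word admits no commutation or braid move, so it traces a path without backtracking in the affine Dynkin diagram. This diagram is a tree and the path runs from $s_0$ to $s$. Since $s$ depends only on the orbit of $x$, so do $w$ and $x$.

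The simple objects of $\EE_q$ are therefore Weyl modules indexed by $\Omega$. By (\ref{formulas}), the homomorphism $\chi_x$ attached to $x\in\Omega$ evaluates characters at the torus element $\mu\mapsto\zeta^{\lan\mu,x\ra}$. The $E_8$ lattice is unimodular, so distinct elements of $\Omega$ give distinct Weyl group orbits in the torus. Tilting characters span the character ring and hence separate these orbits. Thus $\EE_q$ is modular.

(b) The residue $\nu(x)=\lan x,x\ra\bmod29$ is well defined on $\Omega$. Let $\xi=\rho-\omega$, where $\omega$ is the fundamental weight of the trivalent node. Both $\rho$ and $\xi$ lie on exactly one wall of $C$. The weights $\rho$, $\xi$ and $\rho+\beta$ have squared lengths $620$, $380$ and $680$, so
\begin{equation}\label{norms}
\nu(\rho)=11,\qquad\nu(\xi)=3,\qquad\nu(\rho+\beta)=13.
\end{equation}
In particular $\rho+\beta$ is not linked to $\rho$, so the $248$-dimensional module $X=\Delta(\rho+\beta)$ is tilting.

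The elements $2\rho$ and $2\xi$ are the neutral elements of the principal and the subregular $\mathfrak{sl}_2$. Under these subalgebras $\mathfrak e_8$ has summands of dimensions
$$3,15,23,27,35,39,47,59\quad\text{and}\quad3,11,15,19,23,27,29,35,39,47$$
respectively \cite{Dynkin}. The values $\chi_\rho(X)$ and $\chi_\xi(X)$ are the corresponding sums of $q$-numbers. Writing $c_j=\zeta^j+\zeta^{-j}$ and using $[58-n]=-[n]$, we obtain
\begin{equation}\label{values}
\begin{split}
\dim(X)=\chi_\rho(X)&=2+c_1+c_6+c_7+c_{10}+c_{11}+c_{12}+c_{13},\\
\chi_\xi(X)&=2+2c_1+c_2+c_3+c_4+c_5+c_6+c_7-c_{14}.
\end{split}
\end{equation}
The first number is non-zero, so $X$ is a simple object of $\EE_q$ and $\rho+\beta$ is subregular.

Put $\gamma_j=2\cos(2\pi j/29)$. Each conjugate of $\dim(X)$ is $2$ plus seven distinct numbers among $\gamma_1,\ldots,\gamma_{14}$. Its absolute value is therefore at most $2+\gamma_1+\cdots+\gamma_7$. One conjugate of $\chi_\xi(X)$ exceeds this bound by $\gamma_1-\gamma_{14}>0$, and $\FPdim(X)$ is at least as large as that conjugate. This proves (b).

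(c) The group $(\Z/29\Z)^\times/\{\pm1\}$ acts on $\Omega$ by scaling, and $\nu(ax)=a^2\nu(x)$. An orbit on which $\nu\neq0$ thus has $14$ elements, with distinct values of $\nu$. The orbits of $\rho$ and $\xi$ differ, since the two numbers in (\ref{values}) are not conjugate. The orbit of $\rho+\beta$ differs from both, since $13$ is a square modulo $29$ while $3$ and $11$ are not. The two remaining elements of $\Omega$ must have $\nu=0$.

The object indexed by $x$ has twist $q^{\nu(x)-11}$, and $\nu(9\xi)=11$. So exactly two simple objects have trivial twist: $\1$ and the object $Y$ indexed by $9\xi$. Let
$$u=\dim(X)/\chi_Y(X)=\chi_\rho(X)/\chi_{9\xi}(X).$$
By the Appendix, some Galois conjugate of $u$ is greater than $1$.

Suppose that $A\neq\1$ is an \'etale algebra. All twists have odd order, so $\theta_A=1$ by Lemma \ref{twistlemma}(b). Thus $A=\1\oplus bY$ with $b\geq1$. The non-trivial Weyl factors of $X\ot X$ have dimensions $248$, $3875$, $27000$ and $30380$, with $\lan\la,\la+2\rho\ra$ equal to $60$, $96$, $124$ and $120$. None of these values is divisible by $29$, so $Y\not\subset X\ot X$. If $X$ centralized $A$, we would have $u=1$. So Lemma \ref{locallemma}(b) gives
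$$0=S_{X,A}=\dim(X)+b\dim(Y)\chi_Y(X).$$
Hence $\dim(A)=1+b\dim(Y)=1-u$, which is not totally positive. This contradiction shows that $\EE_q$ is completely anisotropic.

Let $\DD$ be a fusion subcategory. The simple objects in its M\"uger center have twist $\pm1$, so they lie in $\{\1,Y\}$. A symmetric fusion category of rank $2$ is pointed, and if $Y\ot Y\cong\1$ then $u=\pm1$. So $\DD$ is modular and $\EE_q=\DD\boxtimes\DD'$. A non-trivial factor has a $T$-matrix of order $29$. By \cite{NS}, its modular data give a non-trivial projective representation of $SL_2(\Z/29\Z)$, so its rank is at least $14$. As $14^2>44$, one factor is trivial.

(d) The double braiding determines the squares of the twists, and here the twists have odd order, so they are braided invariants. The values of $\nu$ sum to zero on each scaling orbit. The product of the twists of all simple objects is therefore $q^{-44\cdot11}=q^9$. This determines $q$, and it is inverted by reversing the braiding.
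\end{proof}

\subsection{The Witt group}

\begin{definition}
Let $\WW_{pu}\subset\WW$ be the subgroup generated by the non-degenerate categories having a pseudo-unitary Galois conjugate. Let $\WW_{Lie}$ be the subgroup generated by $\WW_{pu}$ and all non-degenerate categories $\DD_A^0$, where $\DD$ is a fusion subcategory of some $\CC(\g,q,\ell)$ with non-empty alcove and $A$ is an \'etale algebra in $\DD$.
\end{definition}

Thus $\WW_{pu}$ contains the classes of all pointed, weakly integral and unitary modular categories. The group $\WW_{Lie}$ also contains those of all modular subcategories and modularizations of the $\CC(\g,q,\ell)$.

\begin{theorem}\label{wittthm}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $m\nmid\ell$ and $\ell>512$. In types $B_k$ and $C_k$ suppose also that $k\geq2$ and $\ell\geq2k+5$. Then $[\CC_0(\g,q,\ell)]\notin\WW_{pu}$.
\item[(b)] The classes $[\EE_q]$, for $q=e^{2\pi iz/29}$ with $1\leq z\leq14$, generate a free abelian subgroup of rank $14$ in $\WW/\WW_{Lie}$. In particular $\WW_{Lie}\neq\WW$.
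\end{enumerate}
\end{theorem}

\begin{proof}
Let $\DD$ be as in Proposition \ref{dnoprop}, with no pseudo-unitary conjugate. Then $v_\DD$ vanishes on $\WW_{pu}$, by Proposition \ref{dnoprop}(b) and the remark after Lemma \ref{twistlemma}. The categories in (a) have these properties, by Theorems \ref{gfthm} and \ref{bcthm} and the non-pseudo-unitarity theorems of \cite[Section 3]{Rowell2}. This proves (a).

By Theorem \ref{e8thm} the same applies to $\DD=\EE_q$. By part (d) of that theorem, the fourteen maps $v_{\EE_q}$ form a homomorphism $\WW\to\Z^{14}$ taking the given classes to the standard basis. It remains to show that $v=v_{\EE_q}$ vanishes on each generator $\DD_A^0$ with $\DD\subset\CC(\g,q',\ell)$. There are three cases.

If $m\mid\ell$, the generator lies in $\WW_{pu}$.

If $m\nmid\ell$ and $29\nmid\ell$, all eigenvalues of double braidings in $\DD$ have order dividing $4\ell$. This remains true after multiplying by $\sVec$ and passing to local modules. In $\EE_q$ the double braiding on $X\ot X$ has the eigenvalue $\theta_X^{-2}$, of order $29$. So $v$ vanishes by Proposition \ref{dnoprop}(b).

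Finally, suppose that $m\nmid\ell$ and $29\mid\ell$. We may assume that $\DD$ is not pointed. By Theorems \ref{gfthm} and \ref{bcthm}, $\CC_0$ is simple and completely anisotropic, with no non-trivial invertible object. Hence $\DD$ is $\CC_0$ or $\CC_0\boxtimes\mathcal P$, and $A$ lies in $\mathcal P$ by Lemma \ref{twistlemma}(a). So $v[\DD_A^0]=v[\CC_0]$. By Proposition \ref{dnoprop}(a) it suffices to check that $\CC_0$ does not have rank $44$. In types $G_2$ and $F_4$ the rank increases with $\ell$, and at $\ell=29$ it is $56$ and $231$ respectively. In types $B_k$ and $C_k$ it is $\binom hk$ with $h=(\ell-1)/2\geq14$. This equals $44$ only if $h=44$, and then $\ell=89$ is not a multiple of $29$.
\end{proof}

\subsection{Concluding remarks}

\begin{enumerate}
\item Our argument uses the failure of pseudo-unitarity essentially. For $m\mid\ell$ the homomorphism $\FPdim$ is conjugate to $\chi_\1$, so Lemma \ref{olemma} has no useful analogue.
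\item The bound $512$ has not been optimized. Step 4 in the proof of Theorem \ref{bcthm} gives an explicit finite set of values of $\ell$ that remain to be examined.
\item It would be interesting to compare the classes $[\EE_q]$ with those of the $W$-algebras in \cite{AvE}, and to decide whether $\WW/\WW_{Lie}$ is finitely generated.
\end{enumerate}

\section*{Appendix}

We first find the weights of type $F_4$ with $c(\la)\in\{29,58,87\}$. In the usual coordinates $\rho=\frac12(11,5,3,1)$ and $\rho_s=\frac12(5,1,1,1)$. For $l=\la+\rho$ we have $c(\la)=\sum l_i^2-39$, so we seek $\sum l_i^2\in\{68,97,126\}$. The $l_i$ are all integers or all halves of odd integers, with $l_2>l_3>l_4>0$ and $l_1\geq l_2+l_3+l_4+1$. In the second case $\sum l_i^2$ is odd, so only $97$ is possible. The table lists all values of $\sum l_i^2$ up to $126$ in the first case and up to $97$ in the second.
$$\begin{array}{c|l||c|l}
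(l_2,l_3,l_4)&\sum l_i^2&2(l_2,l_3,l_4)&\sum l_i^2\\ \hline
(3,2,1)&63,78,95,114&(5,3,1)&39,51,65,81\\
(4,2,1)&85,102,121&(7,3,1)&57,71,87\\
(4,3,1)&107,126&(7,5,1)&75,91\\
(5,2,1)&111&(9,3,1)&79,95\\
&&(7,5,3)&93
\end{array}$$
The only solution is $l=(10,4,3,1)$.

Next we evaluate the conjugate of $u=\chi_\rho(X)/\chi_{9\xi}(X)$ given by $\zeta\mapsto e^{6\pi i/29}$. To three decimal places the numbers $\gamma_j=2\cos(2\pi j/29)$ are:
$$\begin{array}{c|rrrrrrr}
j=1,\ldots,7&1.953&1.815&1.592&1.295&0.937&0.535&0.108\\
j=8,\ldots,14&-0.324&-0.740&-1.122&-1.452&-1.714&-1.895&-1.988
\end{array}$$
In (\ref{values}) we multiply the indices by $3$ in the first line, and by $27\equiv-2$ in the second. The conjugate is
$$\frac{2+\gamma_1+\gamma_3+\gamma_4+\gamma_7+\gamma_8+\gamma_{10}+\gamma_{11}}
{2+2\gamma_2+\gamma_4+\gamma_6+\gamma_8+\gamma_{10}+\gamma_{12}+\gamma_{14}-\gamma_1}.$$
The numerator lies between $4.0$ and $4.1$ and the denominator between $0.3$ and $0.4$, so the quotient is greater than $1$.

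\end{document}
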